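\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{lemdef}[subsubsection]{Lemma-Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bB}{\bm B}
\newcommand{\bphi}{\bm\phi}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\dv}{\dot\varphi}
\newcommand{\tsig}{\widetilde\sigma}
\newcommand{\oG}{\overline\Gamma}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
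\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Nref}{N^{\mathrm{ref}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}

\title[Braid Springer theory for twisted local WMCGs]{Braid Springer theory for twisted local $G$-wild mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the admissible-deformation spaces of ramified irregular types/classes, for any connected reductive group, pole order, and interior twist. We prove that they are aspherical, that the twisted space of an irregular class is the whole Galois-fixed locus of the untwisted one, and that its fundamental group is the Galois-fixed subgroup. Without interior twist, this subgroup is the centralizer of a root of the full twist, and the root is unique up to conjugacy. This removes the quasigenericity hypothesis from the main theorem of Dou\c{c}ot--Rembado--Yamakawa, and answers their questions on contractibility and transitivity.

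There are two ingredients. The first is a fixed-point theorem on the universal covering of any stratum of any finite complex reflection group. In particular all restrictions of complex reflection arrangements are $K(\pi,1)$, as hoped by Amend--Deligne--R\"ohrle. The second is a conjugacy theorem in Weyl cosets, which answers in all types a question of Goresky--Kottwitz--MacPherson on root valuation strata.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: main aim, main results, earlier work, and layout}

\subsection{Main aim}

This text compares the twisted and the untwisted local wild mapping class groups (= WMCGs) of a connected complex reductive group $G$. We show that one passes from the latter to the former by taking Galois invariants.

\subsubsection{}
Let $\ft$ be a Cartan subalgebra of $\operatorname{Lie}(G)$, with root system $\Phi$ and Weyl group $W$. An \emph{irregular type} is an expression $\hQ=\sum_{i=1}^sA_iw^{-i}$ with $A_i\in\ft$, and its \emph{irregular class} $\hT$ is its $W$-orbit. Deforming these while keeping the pole order of $\alpha(\hQ)$ constant, for all $\alpha\in\Phi$, yields the spaces $\bB(\hQ)$ and $\bB(\hT)$ of \emph{admissible deformations}~\cite{Boa}. The first is a finite Galois covering of the second. Their fundamental groups are the untwisted local WMCGs, and they sit in an exact sequence
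\begin{equation}\label{eq:untwisted}
1\to\Gamma\to\oG\to W(\bphi)\to1 .
\end{equation}

Now fix a ramification $r\geq1$, and a finite-order automorphism $\dv$ of $\Phi$ (the \emph{interior twist} of~\cite{BY}). Set
\[
\sigma_t\hQ(w)=\hQ\bigl(e^{-2\pi\ii\,t}w\bigr),\qquad\sigma=\sigma_{1/r},\qquad\tsig=\dv^{-1}\sigma .
\]
One says that $\hQ$ and $\hT$ are $(\dv,r)$-\emph{Galois-closed} if $\tsig$ fixes $\hT$. In this case Dou\c{c}ot--Rembado--Yamakawa~\cite{DRY} define subspaces $\bB_{\dv,r}(\hQ)\subseteq\bB(\hQ)$ and $\bB_{\dv,r}(\hT)\subseteq\bB(\hT)$ of twisted deformations (cf.~\S\,\ref{sec:setup}). Their main theorem~\cite[\S\S\,1.4--1.5]{DRY} factors the first into hyperplane complements $\bB_{\dv,r}(\hQ,i)$, and presents the second as a free finite quotient of the first. This gives an exact sequence of \emph{twisted} local WMCGs:
\begin{equation}\label{eq:twisted}
1\to\Gamma_{\dv,r}\to\oG_{\dv,r}\to W_{\dv,r}\to1 .
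\end{equation}

\subsubsection{}
The last part of that theorem identifies $\oG_{\dv,r}$ with a centralizer in a braid group. It assumes that $\dv=1$ and that $A_s$ is regular (the \emph{quasigeneric} case). Three problems are left open in~\cite{DRY}:
\begin{enumerate}
\item[(i)] whether the spaces $\bB_{\dv,r}(\hQ,i)$ are always aspherical (\S\,1.3 of op.~cit.);
\item[(ii)] whether the Galois monodromies compatible with given pole orders always form one conjugacy class (the `transitivity question' of \S\S\,10 and 19);
\item[(iii)] the centralizer description when $\dv\neq1$, which was open even in the quasigeneric case (\S\,1.5).
\end{enumerate}
We solve all three, with no hypothesis on $G$, $r$, $\dv$, or $\hQ$.

\subsection{Main results}

The \emph{full twist} $\tau\in\oG$ is the class of the loop $t\mapsto\sigma_t\hT$, for $t\in[0,1]$. It is central.

\begin{theo}[cf.~\S\,\ref{sec:wmcg}]\label{thm:main}
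Let $\hQ$ be any $(\dv,r)$-Galois-closed irregular type, with class $\hT$. Then:
\begin{enumerate}
\item the spaces $\bB_{\dv,r}(\hQ,i)$, $\bB_{\dv,r}(\hQ)$, and $\bB_{\dv,r}(\hT)$ have contractible universal coverings;
\item $\bB_{\dv,r}(\hT)$ is the whole fixed locus of $\tsig$ in $\bB(\hT)$;
\item the inclusions of spaces map~\eqref{eq:twisted} isomorphically onto the $\tsig$-invariants of~\eqref{eq:untwisted};
\item and if $\dv=1$, and $\beta\in\oG$ is the class of $t\mapsto\sigma_t\hT$ for $t\in[0,1/r]$, then $\oG_{\dv,r}$ is the centralizer of $\beta$ in $\oG$, and the $r$-th roots of $\tau$ are precisely the conjugates of $\beta$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor:main}\leavevmode
\begin{enumerate}
\item Two $(\dv,r)$-Galois-closed classes are twisted admissible deformations of each other as soon as they are untwisted ones.
\item For any irregular class $\hT$, the full twist has an $r$-th root in $\oG$ if and only if $\bB(\hT)$ contains a $(1,r)$-Galois-closed class.
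\end{enumerate}
\end{coro}

So the filtrations by Levi \emph{subcosets}, which classify twisted deformation families in~\cite{DRY}, are determined up to conjugacy by the underlying root subsystems.

\subsection{More main results}

Thm.~\ref{thm:main} follows from two statements about reflection groups.

\subsubsection{}
Let $W\subseteq\GL(V)$ be any finite complex reflection group, and $X$ a flat. Denote by $X^\circ$ the complement in $X$ of the reflecting hyperplanes not containing $X$, and by $\widetilde X^\circ$ its universal covering. Let $\cG(W,X)$ be the group of homeomorphisms of $\widetilde X^\circ$ which lift $f|_{X^\circ}$, for some $f\in N_{\GL(V)}(W)$ with $f(X)=X$.

\begin{theo}[cf.~\S\S\,\ref{sec:lattice}--\ref{sec:general}]\label{thm:fixed}
The fixed locus in $\widetilde X^\circ$ of every finite subgroup of $\cG(W,X)$ is nonempty and contractible. In particular, every restriction of a finite complex reflection arrangement is $K(\pi,1)$.
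\end{theo}

The case $X=V$ yields the nonsplit lift of Springer theory to braid groups, which~\cite{DRY} singles out as an open problem, referring to~\cite[Thm.-Conj.~1.58]{BMM14}:

\begin{coro}\label{cor:braid}
Let $f\in N_{\GL(V)}(W)$ have finite order, and suppose that $E^\circ=V^\circ\cap\ker(f-\zeta)$ is nonempty. Then $\pi_1(E^\circ/Z_W(f))\to\pi_1(V^\circ/W)$ is injective, and its image is the subgroup fixed by $\zeta^{-1}f$.
\end{coro}

\subsubsection{}
For the second statement $W$ is again a Weyl group. We use the notation of \S\,\ref{sec:setup}: $\bB(\bphi)\subseteq\ft^s$ consists of the tuples such that $\phi_i$ is the set of roots vanishing on $A_i,\dots,A_s$, for all $i$.

\begin{theo}[cf.~\S\S\,\ref{sec:reductions}--\ref{sec:exceptional}]\label{thm:trans}
Let $g,g'\in\Aut(\Phi)$ have finite order, with $gW=g'W$, and let $\xi_1,\dots,\xi_s$ be roots of $1$. Suppose that there are $A,A'\in\bB(\bphi)$ with $gA_i=\xi_iA_i$ and $g'A'_i=\xi_iA'_i$ for all $i$. Then some $h\in W$ preserves $\bphi$ and satisfies $hgh^{-1}\in g'W_{\phi_1}$.
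\end{theo}

Goresky--Kottwitz--MacPherson~\cite{GKM} index their root valuation strata by pairs $(g,\nu)$, with $g\in W$ and $\nu\colon\Phi\to\Q_{\geq0}$, and they ask whether $g$ is redundant. It is:

\begin{coro}\label{cor:gkm}
Over an algebraically closed field in which $|W|$ is invertible, if the strata of $(g,\nu)$ and $(g',\nu)$ are both nonempty, then $g$ and $g'$ are conjugate under the stabilizer of $\nu$ in $W$.
\end{coro}

\subsection{Earlier work}

\subsubsection{}
The space $X^\circ$ was known to be aspherical for real $W$ (Deligne~\cite{Del}), for $X=V$ (completed by Bessis~\cite{Bes15}), and for monomial groups (Amend--Deligne--R\"ohrle~\cite{ADR}). The general case is the `Hope' of~\cite{ADR}, reduced there to eight restrictions of the arrangements of $G_{29}$, $G_{31}$, and $G_{34}$. The one from $G_{31}$ occurs as a twisted deformation space in type $E_8$. Whether asphericity passes to restrictions of arbitrary arrangements is an open problem, cf.~M\"ucksch~\cite{Muc}. Problem~(i) is settled in~\cite{DRY} for quasigeneric types, and for classical $G$ when $\dv=1$.

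The case $f\in W$ of Cor.~\ref{cor:braid} is due to Bessis~\cite[Thm.~12.4]{Bes15} for well-generated groups, and to Garnier~\cite{Gar} in general. Cor.~\ref{cor:gkm} was proven in~\cite{GKM} for constant $\nu$, and by Sabitova~\cite{Sab} for complex classical groups. The case $s=1$, $\xi_1=1$ of Thm.~\ref{thm:trans} is close to a theorem of Solleveld~\cite{Sol} on the rational conjugacy of Levi subgroups. Jakob--Kamgarpour--Le--Trinh~\cite{JKLT} showed that the braid of a formal loop depends, up to conjugacy, only on the pair $(g,\nu)$. So it depends only on $\nu$.

\subsubsection{}
Our proof of Thm.~\ref{thm:fixed} rests on Bessis' description of $V/W$ by labelled configurations, and on his dual braid monoid~\cite{Bes15}. The idea of studying fixed loci through a circle action on a Garside model is also his~\cite{Bes06}, as is the passage from $E_8$ to $G_{31}$. Ripoll~\cite{Rip} and Douvropoulos~\cite{Dou} used labelled configurations on the strata of the discriminant, for questions of connectedness and enumeration. The lattice of \S\,\ref{sec:lattice} is a relative of the ribbon categories of~\cite{God,DM}, and we get it from the convexity argument for summit sets~\cite{FGM}. The passage from a lattice with a cofinal automorphism to a contractible metric space follows Haettel~\cite{Hae} (cf.~\cite{HH}). What we add is that this lattice models a stratum, equivariantly for the whole normalizer.

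\subsection{Layout}

In \S\,\ref{sec:setup} we recall the deformation spaces. In \S\S\,\ref{sec:lattice}--\ref{sec:general} we prove Thm.~\ref{thm:fixed}, and in \S\S\,\ref{sec:reductions}--\ref{sec:exceptional} we prove Thm.~\ref{thm:trans}; these two parts are independent. They are combined in \S\,\ref{sec:wmcg}. App.~\ref{sec:deferred} contains three deferred proofs.

\subsection{Notations/conventions}

We write $\zeta_r=e^{2\pi\ii/r}$, and we compose paths from left to right. We freely use Steinberg's theorem: the pointwise stabilizer of a subspace is generated by the reflections which it contains. In particular, the group of restrictions to a flat $X$ of the elements of $W$ preserving $X$ acts freely on $X^\circ$.

\section{Setup and main definitions}\label{sec:setup}

The material of \S\S\,\ref{sec:untw}--\ref{sec:tw} is from~\cite[\S\S\,2, 4, 5, 7, 19]{DRY}.

\subsection{Untwisted deformations}\label{sec:untw}

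Let $\Aut(\Phi)$ be the group of linear automorphisms of $\ft$ preserving the roots and the coroots. A subset $\phi\subseteq\Phi$ is a \emph{Levi subsystem} if $\phi=\Phi\cap\operatorname{span}(\phi)$. Its common kernel is a flat $\ft_\phi$, whose pointwise stabilizer is the Weyl group $W_\phi$ of $\phi$. A \emph{Levi filtration} is a chain $\bphi=(\phi_1\subseteq\dots\subseteq\phi_s)$ of Levi subsystems, and we let $\phi_{s+1}=\Phi$. Set
\[
\bB(\bphi)=\prod_{i=1}^s\bB(\bphi,i),\qquad\bB(\bphi,i)=\ft_{\phi_i}\setminus\bigcup_{\alpha\in\phi_{i+1}\setminus\phi_i}\ker\alpha .
\]
Thus $\bB(\bphi,i)=X^\circ$ for the flat $X=\ft_{\phi_i}$ of the reflection group $W_{\phi_{i+1}}\subseteq\GL(\ft)$.

Identify $\hQ$ with $(A_1,\dots,A_s)\in\ft^s$. It lies in $\bB(\bphi)$ for a unique $\bphi$, and $\bB(\hQ)=\bB(\bphi)$. The group $W(\bphi)$ is the stabilizer of $\bphi$ in $W$, modulo $W_{\phi_1}$. It acts freely on $\bB(\bphi)$, and the quotient is $\bB(\hT)\subseteq\ft^s/W$.

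\subsection{Twisted deformations}\label{sec:tw}

The class $\hT$ is $(\dv,r)$-Galois-closed if and only if there exists $g\in\dv W$ with $gA_i=\zeta_r^iA_i$ for all $i$. Such a $g$ preserves $\bphi$, and it is unique modulo $W_{\phi_1}$. Then
\[
\bB_{\dv,r}(\hQ)=\prod_{i=1}^s\bB_{\dv,r}(\hQ,i),\qquad\bB_{\dv,r}(\hQ,i)=\bB(\bphi,i)\cap\ker(g-\zeta_r^i),
\]
and $\bB_{\dv,r}(\hT)$ is the image of $\bB_{\dv,r}(\hQ)$ in $\bB(\hT)$. It is the quotient by the centralizer $W_{\dv,r}\subseteq W(\bphi)$ of $g|_{\ft_{\phi_1}}$. Both spaces are connected.

Note that $\bB_{\dv,r}(\hQ)$ is the fixed locus of $g^{-1}\sigma$ in $\bB(\bphi)$. This map fixes $\hQ$ and covers $\tsig$, which defines the action of $\tsig$ on the sequence~\eqref{eq:untwisted}.

\subsection{Fixed loci and coverings}

The following standard argument will be used several times.

\begin{lemm}\label{lem:cover}
Let $p\colon\widetilde M\to M$ be the universal covering of a connected complex manifold, with deck group $\Pi$, and let $\kappa$ be an automorphism of $M$ of finite order. Suppose that every finite-order lift $\theta$ of $\kappa$ has a nonempty contractible fixed locus. Then:
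\begin{enumerate}
\item the loci $\widetilde M^\theta$ are the connected components of $p^{-1}(M^\kappa)$;
\item $\theta\mapsto p(\widetilde M^\theta)$ induces a bijection from $\Pi$-conjugacy classes of finite-order lifts to connected components of $M^\kappa$;
\item and $\widetilde M^\theta\to p(\widetilde M^\theta)$ is a universal covering, with group $Z_\Pi(\theta)$.
\end{enumerate}
So each component $C\subseteq M^\kappa$ is aspherical, and $\pi_1(C,x)\to\pi_1(M,x)^\kappa$ is an isomorphism for $x\in C$.
\end{lemm}

\begin{proof}[Proof postponed to \S\,\ref{pf:cover}]
\end{proof}

\section{Ribbon lattices and step functions}\label{sec:lattice}

Here and in \S\,\ref{sec:wellgen}, $W\subseteq\GL(V)$ is an irreducible well-generated complex reflection group of rank $n$, and $c$ is a Coxeter element.

\subsection{The dual braid monoid}

Let $\ell$ be the reflection length on $W$, which is invariant under conjugation. Write $x\leq y$ if $\ell(x)+\ell(x^{-1}y)=\ell(y)$. One has $\ell(c)=n$. We quote the following from~\cite[\S\,8]{Bes15}.

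\begin{enumerate}
\item[(B0)] There are a group $\sB$, morphisms $b\mapsto\bar b\colon\sB\to W$ and $\ell\colon\sB\to\Z$, an element $\delta\in\sB$, and a \emph{lattice} order $\preceq$ on $\sB$, with the following properties. The order is invariant under all left multiplications, and under right multiplication by $\delta^{\pm1}$. The map $\ell$ is strictly increasing. The map $b\mapsto\bar b$ restricts to a length-preserving isomorphism of posets $[1,\delta]\to[1,c]$.
\end{enumerate}

The elements of $[1,\delta]$ are called \emph{simple}. If $a\preceq b$ are simple then so is $a^{-1}b$, because $1\preceq a^{-1}b\preceq a^{-1}\delta\preceq\delta$. The next property is particular to the dual structure.

\begin{lemm}\label{lem:dual}
If $u$, $a$, and $ua$ are simple, then so is $a^{-1}ua$.
\end{lemm}

\begin{proof}
One has $\ell(\bar a)+\ell(\bar a^{-1}\bar u\bar a)=\ell(a)+\ell(u)=\ell(\bar u\bar a)$. So $\bar a\leq\bar u\bar a$, whence $a\preceq ua$.
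\end{proof}

\subsection{The lattice of a simple element}

Fix a simple element $u$ of length $k<n$. For $b\in\sB$ set $u_b=b^{-1}ub$ and $\sD b=u^{-1}b\delta$. Then $\sD$ is an automorphism of the lattice $\sB$, and it raises $\ell$ by $n-k$.

\begin{lemdef}\label{lem:lattice}
Let $P_u$ be the set of $b\in\sB$ such that $u_b$ is simple and $\sD^{-m}1\preceq b\preceq\sD^m1$ for some $m\geq0$. Then:
\begin{enumerate}
\item $P_u$ is a sublattice of $\sB$, containing $1$ and stable under $\sD^{\pm1}$;
\item for $b\in P_u$ one has $b\preceq\sD b$, and the whole interval $[b,\sD b]=b\cdot[1,u_b^{-1}\delta]$ of $\sB$ lies in $P_u$;
\item the order of $P_u$ is generated by the relation $b\preceq b'\preceq\sD b$;
\item and if $b\in P_u$ and $b'\in P_{u'}$ satisfy $u_b=u'_{b'}$, then left multiplication by $b'b^{-1}$ is an isomorphism $P_u\to P_{u'}$ intertwining the two maps $\sD$.
\end{enumerate}
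\end{lemdef}

\begin{proof}
The element $u_b$ is simple if and only if $b\preceq ub\preceq b\delta$. Since $b\mapsto ub$ and $b\mapsto b\delta$ are commuting lattice automorphisms, this condition defines a sublattice $P'_u$ stable under $\sD^{\pm1}$. On $P'_u$ one has $\sD b=b\,u_b^{-1}\delta\succeq b$. So the sequence $\sD^m1$ is increasing, and (1) follows.

If $1\preceq a\preceq u_b^{-1}\delta$, then $a$ and $u_ba$ are simple. So $u_{ba}=a^{-1}u_ba$ is simple by Lem.~\ref{lem:dual}, proving (2).

If $b\preceq b'$ in $P_u$, the elements $b_j=b'\wedge\sD^jb$ satisfy $b_j\preceq b_{j+1}\preceq\sD b_j$. They start at $b$, and equal $b'$ for large $j$. This proves (3).

For (4), the element $b'b^{-1}$ conjugates $u$ to $u'$. So it maps $P'_u$ onto $P'_{u'}$, intertwines the maps $\sD$, and sends $b$ to $b'$. Now note that $P_u$ is the union over $m$ of the intervals $[\sD^{-m}b,\sD^mb]$ of $P'_u$, and likewise for $(u',b')$.
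\end{proof}

\subsection{Step functions}

\subsubsection{}\label{sec:steps}
Let $\cM_u$ be the set of nondecreasing maps $\gamma\colon\R\to P_u$ which are right-continuous (for the discrete topology of $P_u$) and satisfy $\gamma(t+1)=\sD\gamma(t)$. Such a map has at most $n-k$ jumps modulo $\Z$. The set $\cM_u$ has a pointwise order, pointwise joins, and shifts $T_\lambda\gamma(t)=\gamma(t-\lambda)$. Define
\[
\dist(\gamma,\gamma')=\inf\{\lambda\geq0\mid T_\lambda\gamma\preceq\gamma'\text{ and }T_\lambda\gamma'\preceq\gamma\}.
\]
This is finite by the definition of $P_u$, and it is a metric by right-continuity. Shifts are isometries, one has $\dist(T_\lambda\gamma,\gamma)\leq|\lambda|$, and the join is $1$-Lipschitz in each variable. Moreover:
\begin{equation}\label{eq:rigid}
\text{if $\dist(\gamma,\gamma')<\lambda$ and $\gamma$ is constant on $[t-\lambda,t+\lambda]$, then $\gamma'(t)=\gamma(t)$.}
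\end{equation}

Let $t_1<\dots<t_p$ be the jumps of $\gamma$ in $(0,1)$, and set $t_0=0$ and $b_j=\gamma(t_j)$. We call $b_0\prec\dots\prec b_p\preceq\sD b_0$ the \emph{chain of} $\gamma$. Conversely, any such chain defines a Lipschitz map from the simplex $\{0\leq t_1\leq\dots\leq t_p\leq1\}$ to $\cM_u$, taking the value $b_j$ on $[t_j,t_{j+1})$ with $t_{p+1}=1$. The vertices of the simplex go to the functions $v_{b_j}$, where $v_b(t)=\sD^{\lfloor t\rfloor}b$.

\begin{prop}\label{prop:contract}
Let $H$ be a finite group acting on $\cM_u$ by maps of the form $\gamma\mapsto\psi\circ T_\lambda\gamma$, where $\psi$ is an automorphism of the poset $P_u$ commuting with $\sD$. Then $\cM_u^H$ is nonempty and contractible. In particular $\cM_u$ is contractible.
\end{prop}

\begin{proof}
These maps preserve joins and commute with shifts. So the join $\gamma_0$ of an $H$-orbit is fixed, and $\cM_u^H$ is closed under joins and shifts. Let $L(\gamma)=1+\dist(\gamma,\gamma_0)$. Then
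\[
(\lambda,\gamma)\longmapsto T_{\lambda L(\gamma)}\gamma\ \vee\ T_{(1-\lambda)L(\gamma)}\gamma_0,\qquad\lambda\in[0,1],
\]
is continuous and preserves $\cM_u^H$. It equals $\gamma$ for $\lambda=0$, and $\gamma_0$ for $\lambda=1$.
\end{proof}

The maps above can be recognized topologically:

\begin{lemm}\label{lem:recognize}
Let $\theta$ be a homeomorphism of $\cM_u$ such that $\gamma$ and $\theta\gamma$ always jump at the same points. Then $\theta\gamma=\psi\circ\gamma$, for an automorphism $\psi$ of the poset $P_u$ commuting with $\sD$.
\end{lemm}

\begin{proof}
The $v_b$ are the functions with no jump in $(0,1)$. So $\theta v_b=v_{\psi b}$ for a bijection $\psi$ of $P_u$. By~\eqref{eq:rigid}, the chain is locally constant on the set of functions with exactly $p$ jumps in $(0,1)$. Hence, as $\gamma$ runs over the open simplex of a chain $(b_j)$, the chain $(b'_j)$ of $\theta\gamma$ is constant. Letting $\gamma$ tend to the $j$-th vertex gives $b'_j=\psi b_j$.

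Thus $\theta\gamma=\psi\circ\gamma$ on $[0,1)$, and $\psi$ preserves the relation $b\preceq b'\preceq\sD b$. The same holds for $\psi^{-1}$, so $\psi$ is a poset automorphism by Lem.-Def.~\ref{lem:lattice}~(3). It maps $[b,\sD b]$ onto $[\psi b,\sD\psi b]$, whence $\psi\sD=\sD\psi$. Therefore $\theta\gamma=\psi\circ\gamma$ on all of $\R$.
\end{proof}

\section{Fixed loci: well-generated case}\label{sec:wellgen}

\subsection{Marked multisets}

\subsubsection{}
Let $f_1,\dots,f_n$ be basic invariants of $W$, of degrees $d_1\leq\dots\leq d_n$. They are coordinates on $Z=V/W$. For $z\in Z$ and $x\in\C$, let $z+x$ be obtained by adding $x$ to the last coordinate. By~\cite[Thm.~2.4]{Bes15}, the discriminant can be taken monic of degree $n$ in $f_n$. Also $d_{n-1}<d_n$: by loc.~cit.\ the codegrees are the numbers $d_n-d_i$, and the codegree $0$ occurs once by Schur's lemma.

Let $\Lambda(z)\in\Sym^n\C$ be the multiset of roots of $x\mapsto\disc(z+x)$. The set $U$ of points $z$ such that $\Lambda(z)$ lies in the open lower half-plane is contractible, and it misses the discriminant. We use it as a basepoint for the monodromy of $V^\circ\to V^\circ/W$, normalized to be a morphism. We base all loops in $\C\setminus\Lambda(z)$ far up on the imaginary axis. Then $x\mapsto z+x$ sends the basepoint into $U$, and induces a morphism
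\[
\rho_z\colon\pi_1(\C\setminus\Lambda(z))\longrightarrow W .
\]
It maps the large counterclockwise circle $\partial$ to a Coxeter element $c$, independent of $z$.

A \emph{marking} of $\Lambda\in\Sym^n\C$ is a morphism $\rho\colon\pi_1(\C\setminus\Lambda)\to W$ such that $\rho(\partial)=c$, and such that a counterclockwise meridian of each $x\in\Lambda$ goes to an element whose length is the multiplicity of $x$. On a free basis of meridians with product $\partial$, this is a length-additive factorization of $c$ with prescribed lengths.

\subsubsection{}
We quote three results of Bessis (cf.~also~\cite{Rip,Dou}, the latter completing the proof of (B1)). They are stated there for multisets with barycentre $0$, and they extend by translating $f_n$.
\begin{enumerate}
\item[(B1)] The map $\Lambda\colon Z\to\Sym^n\C$ is finite, hence proper~\cite[Thm.~5.3]{Bes15}.
\item[(B2)] If $z$ is the image of a point of $X^\circ$, then the multiplicity of $0$ in $\Lambda(z)$ is the codimension of $X$~\cite[Lem.~5.4 and Cor.~5.9]{Bes15}.
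\item[(B3)] The map $z\mapsto(\Lambda(z),\rho_z)$ is a bijection from $Z$ onto the set of marked multisets~\cite[Thm.~7.20]{Bes15}.
\end{enumerate}

\begin{lemm}\label{lem:topology}
A sequence $z_j$ converges to $z$ if and only if $\Lambda(z_j)\to\Lambda(z)$, and for every loop $\lambda$ in $\C\setminus\Lambda(z)$ one has $\rho_{z_j}(\lambda)=\rho_z(\lambda)$ for large $j$.
\end{lemm}

\begin{proof}
Necessity is the homotopy invariance of monodromy. Conversely, by (B1) the sequence is relatively compact. By necessity, each of its limit points has the same marked multiset as $z$, so it equals $z$ by (B3).
\end{proof}

\subsubsection{}\label{sec:normalizer}
An element $f\in N_{\GL(V)}(W)$ acts on the graded algebra $\C[V]^W$. Since $d_{n-1}<d_n$, it preserves $\C[f_1,\dots,f_{n-1}]$, and it multiplies $f_n$ by a scalar $\epsilon(f)$ modulo that subalgebra. So $f(z+x)=f(z)+\epsilon(f)x$. It also rescales the discriminant, whence
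\begin{equation}\label{eq:scaling}
\Lambda(fz)=\epsilon(f)\,\Lambda(z).
\end{equation}

\subsection{Radial loops}

\subsubsection{}\label{sec:radial}
Let $\omega(t)=\ii\,e^{-2\pi\ii\,t}$, which runs clockwise. Given a multiset $\Lambda$, choose a small and a large circle around $0$, with all nonzero points of $\Lambda$ between them. Call $t\in\R$ \emph{free} if the open ray through $\omega(t)$ misses $\Lambda$. For free $t$, let $p_t$ be the path which follows the large circle from parameter $0$ to parameter $t$, and then the ray down to the small circle. For free $t,t'$ define loops
\[
\upsilon_t=p_t\cdot(\text{small circle, counterclockwise})\cdot p_t^{-1},\qquad
\alpha_{t,t'}=p_t\cdot(\text{small arc from $t$ to $t'$})\cdot p_{t'}^{-1}.
\]
As $p_{t+1}=\partial^{-1}p_t$, they satisfy
\begin{equation}\label{eq:relations}
\alpha_{t,t'}\alpha_{t',t''}=\alpha_{t,t''},\qquad\upsilon_t\alpha_{t,t'}=\alpha_{t,t'}\upsilon_{t'},\qquad\upsilon_t\alpha_{t,t+1}=\partial,
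\end{equation}
and $\alpha_{t,t'}=1$ if all of $[t,t']$ is free.

Suppose that the nonzero points of $\Lambda$ lie on the unit circle. Choose free parameters $t_0<\dots<t_p=t_0+1$, with exactly one of these points between consecutive rays. Then $(\upsilon_{t_0},\alpha_{t_0,t_1},\dots,\alpha_{t_{p-1},t_p})$ is a free basis of meridians of $\pi_1(\C\setminus(\Lambda\cup\{0\}))$, with product $\partial$. The relations express all radial loops in this basis, so they present the group.

\subsubsection{}
Fix $k<n$. Let $Z_k\subseteq Z$ be the set where $0$ has multiplicity exactly $k$ in $\Lambda(z)$. By (B2), its connected components are the images of the strata $X^\circ$ of codimension $k$. Each such image is a free finite quotient of $X^\circ$. Let $Z_k^1\subseteq Z_k$ be the subset where the nonzero points of $\Lambda(z)$ lie on the unit circle.

\begin{lemm}\label{lem:retract}
There is a strong deformation retraction of $Z_k$ onto $Z_k^1$ which commutes with all $f\in N_{\GL(V)}(W)$ such that $|\epsilon(f)|=1$.
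\end{lemm}

\begin{proof}[Proof postponed to \S\,\ref{pf:retract}]
\end{proof}

\subsection{The universal covering of a stratum}

Let $u$ be simple of length $k$, and $\gamma\in\cM_u$. Consider the multiset consisting of $0$ with multiplicity $k$, and of the points $\omega(t)$ with multiplicity $\ell(\gamma(t^-)^{-1}\gamma(t))$, for $t\in\R/\Z$. It has $n$ elements, and its free parameters are those where $\gamma$ does not jump. The assignment
\begin{equation}\label{eq:marking}
\partial\mapsto\delta,\qquad\upsilon_t\mapsto u_{\gamma(t)},\qquad\alpha_{t,t'}\mapsto\gamma(t)^{-1}\gamma(t')
\end{equation}
satisfies~\eqref{eq:relations}. The third relation is precisely $\gamma(t+1)=\sD\gamma(t)$. The meridians go to simple elements whose lengths are the multiplicities. So projecting~\eqref{eq:marking} to $W$ yields a marking, and by (B3) a point $q_u(\gamma)\in Z_k^1$. (If $k=0$ then $u=1$, and the puncture at $0$ can be filled in.)

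\begin{prop}\label{prop:model}
The map $q_u$ is a universal covering of a connected component of $Z_k^1$. Every component arises in this way.
\end{prop}

\begin{proof}
The map $q_u$ is continuous, by~\eqref{eq:rigid} and Lem.~\ref{lem:topology}.

\emph{The images cover $Z_k^1$.} Given $z\in Z_k^1$, evaluate $\rho_z$ on a basis as in \S\,\ref{sec:radial}. This gives a length-additive factorization of $c$. Its partial products lift to simple elements $u=e_0\preceq e_1\preceq\dots\preceq e_p=\delta$. The elements $u^{-1}e_j$ lie in $[1,\sD1]\subseteq P_u$. There is thus $\gamma\in\cM_u$ with $\gamma(t_j)=u^{-1}e_j$, jumping exactly at the nonfree parameters, and $q_u(\gamma)=z$.

\emph{Fibres.} Suppose that $q_u(\gamma)=q_{u'}(\gamma')$, and let $t$ be free. The simple elements $u_{\gamma(t)}$ and $u'_{\gamma'(t)}$ have the same image in $W$, so they are equal. Likewise $\gamma(t)^{-1}\gamma(t')=\gamma'(t)^{-1}\gamma'(t')$ for free $t'\in[t,t+1]$. By Lem.-Def.~\ref{lem:lattice}~(4), the element $x=\gamma'(t)\gamma(t)^{-1}$ induces a bijection $\cM_u\to\cM_{u'}$. It maps $\gamma$ to $\gamma'$, and it does not change~\eqref{eq:marking}. Hence the images of $q_u$ and $q_{u'}$ are either equal or disjoint. Moreover, the fibres of $q_u$ are the orbits of the group
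\[
\Pi_u=\{x\in\sB\mid xu=ux,\ xP_u=P_u\}.
\]

\emph{Covering property.} The group $\Pi_u$ acts on $\cM_u$ by isometries. Each $\gamma$ is constant on an open interval of length $1/n$. So~\eqref{eq:rigid} gives $\dist(x\gamma,\gamma)\geq1/(2n)$ for $x\neq1$, and $\cM_u\to\Pi_u\backslash\cM_u$ is a covering. By Lem.-Def.~\ref{lem:lattice}~(4), the orbits of $\Pi_u$ on $P_u$ are the fibres of $b\mapsto u_b$, so there are finitely many. The intervals $[b,\sD b]$ are finite too. Thus finitely many of the simplices of \S\,\ref{sec:steps} cover $\Pi_u\backslash\cM_u$, which is therefore compact. It follows that $q_u$ induces a homeomorphism of $\Pi_u\backslash\cM_u$ onto its image.

So the images form a finite partition of $Z_k^1$ into compact connected sets, which must be the components. Finally, $\cM_u$ is contractible by Prop.~\ref{prop:contract}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:fixed} for irreducible well-generated groups]
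The case $X=0$ is trivial, so let $X$ have codimension $k<n$. Let $S\subseteq Z_k$ be the image of $X^\circ$, so that $\widetilde X^\circ$ is the universal covering of $S$. Let $H\subseteq\cG(W,X)$ be finite. Each $\tilde f\in H$ lifts some $f$ which has finite order on $S$. Since $\Lambda(z)$ has a nonzero point for $z\in S$, \eqref{eq:scaling} gives $|\epsilon(f)|=1$.

Lift the retraction of Lem.~\ref{lem:retract} to $\widetilde X^\circ$. By uniqueness of lifts it commutes with $H$. It retracts $\widetilde X^\circ$ onto the universal covering of the component $S\cap Z_k^1$ of $Z_k^1$. By Prop.~\ref{prop:model} we identify the latter covering with some $\cM_u$. So the fixed locus of $H$ retracts onto $\cM_u^H$.

Write $\epsilon(f)=e^{-2\pi\ii\,\lambda}$. By~\eqref{eq:scaling}, the homeomorphism $T_{-\lambda}\tilde f$ of $\cM_u$ preserves the positions of all jumps. Conclude by Lem.~\ref{lem:recognize} and Prop.~\ref{prop:contract}.
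\end{proof}

\section{Fixed loci: general case}\label{sec:general}

\subsection{Reduction to the irreducible case}

Split $V=V^W\oplus\bigoplus_jV_j$, where the $V_j$ carry the irreducible factors $W_j$ of $W$. Accordingly $\widetilde X^\circ=V^W\times\prod_j\widetilde X_j^\circ$, and we discard the factors with $X_j=0$. The normalizer preserves $V^W$ and permutes the $V_j$. So a finite group $H\subseteq\cG(W,X)$ acts linearly on $V^W$ and permutes the other factors. Its fixed locus is the product of a vector space and of the loci $(\widetilde X_j^\circ)^{H_j}$. Here $j$ runs over representatives of the orbits of factors, and the stabilizer $H_j$ acts through $\cG(W_j,X_j)$.

So we can assume that $W$ is irreducible and not well-generated. By the Shephard--Todd classification, it has rank two, or it is $G(m,e,n)$ with $1<e<m$ and $n\geq3$, or it is $G_{31}$.

\subsection{Rank two}

If $X$ is a line, then $\cG(W,X)$ acts on $\widetilde X^\circ\simeq\C$ by translations, and $H$ is trivial. If $X=V$, then $\widetilde X^\circ$ is a principal $\C$-bundle over the universal covering of $\mathbb P^1$ minus at least three points, i.e., over a disc. The group $H$ acts by bundle automorphisms, holomorphically on the disc, where it fixes one point or everything. On the fibre over a fixed point it acts by translations, hence trivially. So the fixed locus of $H$ is one fibre or the whole space.

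\subsection{Monomial groups}

The group $W=G(m,e,n)$ has the same arrangement as the well-generated group $G(m,1,n)=\mu_m^n\cdot W$. It has two orbits of hyperplanes, of distinct sizes $n$ and $m\binom n2$. So its normalizer permutes the coordinate hyperplanes, and normalizes $G(m,1,n)$. Hence $\cG(W,X)\subseteq\cG(G(m,1,n),X)$, and \S\,\ref{sec:wellgen} applies.

\subsection{The group \texorpdfstring{$G_{31}$}{G31}}

Let $W\subseteq\GL(V)$ have type $E_8$, and let $g\in W$ be regular of order $4$. Then $W'=Z_W(g)$ acts on $V'=\ker(g-\ii)$ as $G_{31}$~\cite{Spr}. Its reflecting hyperplanes are the traces of those of $W$~\cite[Thm.~2.5]{DL}. Its normalizer in $\GL(V')$ is $\C^\times W'$~\cite[Prop.~3.13]{BMM99}.

Let $X'\neq0$ be a flat of $W'$, and $X$ the smallest flat of $W$ containing it. Then $X'^\circ=X^\circ\cap V'$ is the fixed locus of $\kappa=\ii^{\,-1}g$ in $X^\circ$. By \S\,\ref{sec:wellgen} and Lem.~\ref{lem:cover}, a universal covering of $X'^\circ$ is $Y=(\widetilde X^\circ)^\theta$, for a finite-order lift $\theta$ of $\kappa$. It is a component of the preimage of $X'^\circ$.

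Let $\cG'\subseteq\cG(W,X)$ consist of the lifts which preserve $Y$, of the elements of $\C^\times W'\subseteq\GL(V)$ preserving $X'$. Each such element preserves $X$, and has a lift mapping any given point of $Y$ to any prescribed point of $Y$ over its image. So the restriction $\cG'\to\cG(W',X')$ is onto. Its kernel is finite, because only finitely many elements of $\C^\times W'$ fix $X'$ pointwise, and each has one lift fixing $Y$ pointwise.

The preimage $\widetilde H$ of a finite group $H\subseteq\cG(W',X')$ is therefore finite, and it contains $\theta$. Hence $Y^H=(\widetilde X^\circ)^{\widetilde H}$, which is nonempty and contractible by \S\,\ref{sec:wellgen}. This completes the proof of Thm.~\ref{thm:fixed}.\qed

\section*{Interlude}

By Thm.~\ref{thm:fixed} and Lem.~\ref{lem:cover}, we now understand each connected component of the fixed locus of $\tsig$ in $\bB(\hT)$. It remains to show that there is only one. This is the content of Thm.~\ref{thm:trans}, and from here on $W$ is a Weyl group.

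\section{Transitivity: reductions}\label{sec:reductions}

\subsection{Decorated Levi subsystems}

\subsubsection{}\label{sec:decorated}
A \emph{decoration} of a Levi subsystem $\phi\subseteq\Phi$ is a $W_\phi$-orbit $\cC$ of Levi filtrations of $\phi$. Write $X=\ft_\phi$, and consider three subgroups $R\subseteq N'\subseteq N$ of $\GL(X)$:
\begin{itemize}
\item $N$ consists of the restrictions of the elements of $W$ preserving $\phi$;
\item $N'$ consists of those which also preserve $\cC$;
\item and $R$ is generated by the elements of $N'$ which are reflections of $X$.
\end{itemize}

\begin{prop}\label{prop:decorated}
Let $g,g'\in\Aut(\Phi)$ have finite order and preserve $(\phi,\cC)$, with $gW=g'W$. Suppose that each has a $\zeta$-eigenvector in $X^\circ$. Then $g|_X$ and $g'|_X$ are conjugate under $N'$.
\end{prop}

\begin{proof}[Proof of Thm.~\ref{thm:trans}, assuming Prop.~\ref{prop:decorated}]
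Use induction on $s$, the case $s=0$ being trivial. Both $g$ and $g'$ preserve $\bphi$, since $\phi_i$ is the annihilator of $A_i,\dots,A_s$, and also of $A'_i,\dots,A'_s$. Apply Prop.~\ref{prop:decorated} to $\phi=\phi_s$, decorated by the orbit of $(\phi_1,\dots,\phi_{s-1})$, with $\zeta=\xi_s$. We get $h\in W$ such that $hgh^{-1}\in g'W_\phi$. After multiplying by an element of $W_\phi$, we can assume that $h$ preserves $\bphi$. Replace $(g,A)$ by $(hgh^{-1},hA)$. Now apply the induction hypothesis to the root system $\phi$ and to the first $s-1$ coefficients.
\end{proof}

\subsection{Reduction to the irreducible case}

In Prop.~\ref{prop:decorated} the elements $g$ and $g'$ agree on the centre, which we discard. They induce the same permutation of the irreducible components of $\Phi$, and we treat each cycle separately. So let $\ft=\bigoplus_{j\in\Z/m\Z}\ft_j$ with $g\ft_j=\ft_{j+1}$, and split $W$, $X$, and $(\phi,\cC)$ accordingly.

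The restrictions of $g^m$ and $g'^m$ to $\ft_0$ satisfy the hypotheses, with the eigenvalue $\zeta^m$. The irreducible case gives $h_0\in W_0$, preserving $(\phi,\cC)$, such that $h_0g^m=g'^mh_0$ on $X_0$. For $0\leq j<m$, let $h_j$ be the restriction of $g'^jh_0g^{-j}$ to $\ft_j$. It lies in $W_j$ and preserves $(\phi,\cC)$. The element $h=\prod_jh_j$ satisfies $hg=g'h$ on each $X_j$. For $j<m-1$ this holds by construction, and for $j=m-1$ by the choice of $h_0$.

\subsection{Springer's theorem}

Hereafter $\Phi$ is irreducible, and we also write $g,g'$ for the restrictions to $X$. So $g'\in gN'$, and $g$ normalizes $N'$ and $R$. We quote~\cite[Thm.~6.4]{Spr}:
\begin{enumerate}
\item[(S)] Let $R_1$ be a finite reflection group, and let $g,g'$ be finite-order elements normalizing it, with $gR_1=g'R_1$. If each has a $\zeta$-eigenvector outside the reflecting hyperplanes of $R_1$, then they are conjugate under $R_1$.
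\end{enumerate}
Since $N$ acts freely on $X^\circ$, it follows that
\begin{equation}\label{eq:enough}
\text{Prop.~\ref{prop:decorated} holds whenever $g'\in gR$, e.g., whenever $N'=R$.}
\end{equation}
It also holds if $\dim X\leq1$, as then $g=\zeta=g'$. Moreover, $-1$ preserves every Levi subsystem, so we may replace $(g,g',\zeta)$ by $(-g,-g',-\zeta)$. Outside type $D$ one has $\Aut(\Phi)=\pm W$, so there we can assume that $g,g'\in W$.

We will repeatedly use the following observation. If a homogeneous polynomial $p$ on $X$ does not vanish on $X^\circ$, and $p\circ g=\chi p$ for a scalar $\chi$, then $\chi=\zeta^{\deg p}$. The same holds for $g'$.

\section{Transitivity: classical types}\label{sec:classical}

\subsection{Types \texorpdfstring{$A$ and $BC$}{A and BC}}

Up to conjugating by a signed permutation, $X$ is defined by a partition of the coordinates into \emph{blocks}. The coordinates in a block $b$ take a common value $x_b$. Outside type $A$ there may also be a \emph{zero block}, on which they vanish; by `block' we always mean a nonzero one. A filtration in $\cC$ induces a chain of partitions of each block. Give two blocks the same colour if some bijection between them matches these chains.

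In type $A$, the group $N'$ consists of all the colour-preserving permutations of the $x_b$. In type $BC$, it is the group $\widehat R$ of all the colour-preserving signed permutations of the $x_b$. Both are generated by reflections, so~\eqref{eq:enough} applies.

\subsection{Type \texorpdfstring{$D$}{D}}

\subsubsection{}
Let $\Phi=D_n$ with $n\geq4$. Up to an automorphism of $\Phi$, either $g,g'\in W(B_n)$, or $n=4$ and $g$ has order $3$ modulo $W$. Consider the first case. Then $g$ and $g'$ restrict to elements of $\widehat R$. Let $\varepsilon\colon\widehat R\to\{\pm1\}$ be the product of the signs attached to the blocks of odd size.

Suppose that there is a zero block, and that changing the sign of one of its coordinates preserves $\cC$. Then $N'=\widehat R$, and we are done. Otherwise, a signed permutation preserving $(\phi,\cC)$ makes an even number of sign changes on the zero block. Hence $N'=\ker\varepsilon$, and $\varepsilon(g)=\varepsilon(g')$.

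On $X^\circ$ one has $x_b\neq\pm x_{b'}$ for $b\neq b'$. One also has $x_b\neq0$, except possibly when $b$ is a singleton and there is no zero block. If there is a zero block, set $R_1=\widehat R$. If not, let $R_1\subseteq\widehat R$ be the normal subgroup making an even number of sign changes on the singletons. In both cases $R_1$ is a reflection group whose hyperplanes miss $X^\circ$.

We claim that $gR_1=g'R_1$. If there is no zero block, let $p$ be the product of the $x_b$ over the blocks of odd size at least $3$. The observation above shows that $g$ and $g'$ have the same product of signs on these blocks. Since $\varepsilon(g)=\varepsilon(g')$, the same holds on the singletons, as claimed.

By (S), one has $g'=ygy^{-1}$ with $y\in R_1$. We are done if $\varepsilon(y)=1$. Otherwise there is a block $b$ of odd size such that the sign change of $x_b$ lies in $R_1$. It suffices to find $y'\in R_1$ commuting with $g$, with $\varepsilon(y')=-1$. Consider the cycle of $g$ through $b$, of length $l$. If it is negative, take for $y'$ that cycle. If it is positive, then $\zeta^l=1$, because $x_b\neq0$ on $X^\circ$. Then $l$ is odd: if not, $\zeta^{l/2}=\pm1$, and the eigenvector would satisfy $x_b=\pm x_{b'}$ for some $b'\neq b$. So we can take for $y'$ the sign change of all the blocks of the cycle.

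\subsubsection{}\label{sec:triality}
Consider now triality. The proper Levi subsystems of $D_4$ form one $W$-orbit for each of the types $\varnothing$, $A_1$, $A_2$, $3A_1$. They form three orbits, cyclically permuted by triality, for each of the types $2A_1$ and $A_3$. As $g$ preserves $\phi$ and $\dim X\geq2$, the type of $\phi$ is $\varnothing$, $A_1$, or $A_2$.

In the first two cases $N'=N$ is generated by the reflections in the roots orthogonal to $\phi$, and~\eqref{eq:enough} applies. In the last case there are two blocks, of sizes $3$ and $1$. So $N=\{\pm1\}$, and $X^\circ$ is the complement of three lines. Their product $p$ has odd degree, and it is rescaled by $g$ and $g'$. This excludes $g'=-g$, whence $g'=g$.

\section{Transitivity: exceptional types}\label{sec:exceptional}

Here $g,g'\in N'$ and $\dim X\geq2$. In type $G_2$ this forces $\phi=\varnothing$ and $N'=W$. So let $\Phi$ have type $F_4$, $E_6$, $E_7$, or $E_8$.

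\subsection{The groups \texorpdfstring{$N$ and $N'$}{N and N'}}

\subsubsection{}
Let $\Nref\subseteq N$ be the subgroup generated by the reflections of $X$ lying in $N$. We quote the following from Howlett's tables~\cite{How} (cf.~the tables of~\cite{MT}).
\begin{enumerate}
\item[(H)] One has $N=\Nref$, except in the following cases, where the index is $2$: $\phi=A_2$ in $E_6$; $\phi\in\{A_2,\ A_2+A_1,\ A_4,\ A_4+A_1\}$ in $E_7$ and $E_8$; and $\phi=2A_2$ in $E_8$.
\end{enumerate}

Fix a base $\Delta$ of $\phi$. Each element of $N$ has a unique representative in $W$ preserving $\Delta$. This gives a morphism $\pi\colon N\to\Aut(\Delta)$ to the length-preserving automorphisms of the Dynkin diagram. Its kernel $W^\perp$ is generated by the reflections in the roots orthogonal to $\phi$. So $W^\perp\subseteq R$.

Let $O\subseteq\Aut(\Delta)$ be generated by the opposition involutions of the irreducible components of $\phi$. It is a normal elementary abelian $2$-subgroup. The nontrivial oppositions come from the components of type $A_m$ ($m\geq2$), $D_5$, and $E_6$; we call these components \emph{chiral}. An opposition is $-1$ up to the Weyl group of its component, so $O$ preserves every decoration.

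Let $\cS$ be the set of components of $\phi$, together with the three outer nodes of a component $D_4$, or the two fork nodes of a component $D_6$, if there is one. (Only components of type $A$ can be repeated.) The kernel of the action of $\Aut(\Delta)$ on $\cS$ is $O$. Let $K=\pi^{-1}(O)$, so that $W^\perp\subseteq K\subseteq N'$.

\begin{lemm}\label{lem:structure}\leavevmode
\begin{enumerate}
\item The group $N'$ is the stabilizer in $N$ of a colouring of $\cS$.
\item Each reflection in $N$ acts on $\cS$ trivially or as a transposition.
\item The quotient $N'/R$ is a $2$-group, and if $N=\Nref$ then $N'=RK$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Colour each component by the isomorphism class of the filtration induced on it. Every subgroup of the symmetric group on two or three nodes is the stabilizer of a colouring, except the cyclic group of order $3$. So it remains to see that a decoration of $D_4$ which is preserved by triality is also preserved by a transposition. Represent it by nested sets of simple roots. By \S\,\ref{sec:triality}, none of these sets contains exactly two outer nodes. Those containing exactly one all contain the same one, and a transposition fixing this node preserves the whole filtration.

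(2) The fixed hyperplane of a reflection $x\in N$ misses $X^\circ$. So it is the flat of a Levi subsystem $\phi'\supset\phi$, with a base $\Delta\cup\{\alpha\}$. Represent $x$ by an element of $W_{\phi'}$ preserving $\Delta$, and let $w_\phi$, $w_{\phi'}$ be the longest elements. Then $xw_\phi$ sends all positive roots of $\phi'$ to negative ones, so $x=w_{\phi'}w_\phi$. Therefore the opposition $-w_{\phi'}$ fixes $\alpha$, and it agrees with $\pi(x)$ modulo $O$. Modulo $O$, only the component of $\phi'$ containing $\alpha$ matters, and only if its opposition is nontrivial. There are three cases.
\begin{itemize}
\item Type $A_m$. Then $\alpha$ is the middle node, and two components are swapped.
\item Type $D_5$ or $D_7$. The fork nodes are swapped. This swaps two components $A_1$, or swaps two nodes of a component $D_4$ or $D_6$, or is the opposition of a component $A_3$ or $D_5$.
\item Type $E_6$. Either two components $A_2$ are swapped, or one gets the opposition of a component $A_5$.
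\end{itemize}

(3) By (2), the image of $\Nref$ in the symmetric group of $\cS$ is generated by transpositions. So it is the product of the symmetric groups of its orbits. Every transposition in it is conjugate to one of the generators, hence is the image of a reflection. By (1), the image of $N'\cap\Nref$ is again generated by transpositions. Thus $N'\cap\Nref=R\cdot(K\cap\Nref)$. Conclude by (H), since $K/W^\perp$ embeds in $O$.
\end{proof}

\begin{coro}\label{cor:easy}
Suppose that $N=\Nref$. Then Prop.~\ref{prop:decorated} holds in each of the following cases: $N'=N$; or $\phi$ has no chiral component; or $\dim X=2$.
\end{coro}

\begin{proof}
In the first two cases $N'=R$, since $O=1$ gives $K=W^\perp$. Let $\dim X=2$. If $R\neq1$, then $N'$ is a finite subgroup of $\mathrm O(2)$ containing a reflection, so $N'=R$. If $R=1$, then $N'=K$ is a group of rotations which embeds in $O$. So $N'\subseteq\{\pm1\}$, and $g=\zeta=g'$.
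\end{proof}

\subsection{Type \texorpdfstring{$E_6$}{E6}}

Suppose that $\phi\neq A_2$, so that $N=\Nref$. If $\dim X\geq3$ and $N'\neq N$, then $\phi$ has rank at most $3$ and a repeated component. So it is $2A_1$ or $3A_1$. Hence Cor.~\ref{cor:easy} always applies.

Let $\phi=A_2$. There are $12$ roots orthogonal to $\phi$. The $54$ roots which are neither in $\phi$ nor orthogonal to it project onto the six minuscule weights of $\phi$, nine onto each. Let $p$ be the product of the restrictions to $X$ of the nine roots over one weight. It does not vanish on $X^\circ$. An element $x\in N$ has a representative acting on the span of $\phi$ as $+1$ if $\pi(x)=1$, and as $-1$ otherwise. In the first case it permutes the nine roots, and in the second it maps them to their negatives. So $p\circ x=p$ or $p\circ x=-p$, respectively. It follows that $\pi(g)=\pi(g')$, whence $g'\in gW^\perp\subseteq gR$.

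\subsection{Types \texorpdfstring{$F_4$, $E_7$, and $E_8$}{F4, E7, and E8}}

Here $-1\in W$. Let $d$ be the order of $\zeta$. Since $N$ acts freely on $X^\circ$, one has $g^d=g'^d=1$ in $N$. If $d$ is odd, then $g,g'\in R$, because $N'/R$ is a $2$-group. If $d\equiv2\pmod4$, then passing to $(-g,-g',-\zeta)$ reduces to the odd case.

Suppose finally that $4\mid d$. By freeness again, $g^{d/2}=-1$ in $N$. So $\pi(g)^{d/2}$ is the opposition on every component of $\phi$. Consider a chiral component, whose orbit under $g$ has size $o$; note that $o\mid d/2$. Its diagram has only two automorphisms, and $(g^o)^{d/2o}$ induces the nontrivial one. So $d/2o$ is odd, and $o$ is even. As $\phi$ has rank at most $6$, there are two possibilities.

If $\phi$ has no chiral component, then $N=\Nref$ by (H), and Cor.~\ref{cor:easy} applies.

Otherwise $\phi$ is one of $2A_2$, $2A_2+A_1$, $2A_2+2A_1$, $2A_3$, and $g$ swaps the two chiral components. In the last two cases $\dim X=2$. In the first two cases $\Aut(\Delta)/O$ has order $2$ and is generated by the image of $g$, so $N'=N$. By (H) and Cor.~\ref{cor:easy}, only $\phi=2A_2$ in $E_8$ remains. There $R=\Nref$ has index $2$ in $N$, and $\Aut(\Delta)$ is dihedral of order $8$. The elements $\pi(g)$ and $\pi(g')$ have a nontrivial even power, so they have order $4$, and $\pi(g')=\pi(g)^{\pm1}$. As $\ker\pi\subseteq R$, this gives $g'\in g^{\pm1}R=gR$.

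This completes the proofs of Prop.~\ref{prop:decorated} and Thm.~\ref{thm:trans}.\qed

\section{Local \texorpdfstring{$G$}{G}-wild mapping class groups}\label{sec:wmcg}

\subsection{Proof of Thm.~\ref{thm:main} and Cor.~\ref{cor:main}}

\subsubsection{}\label{sec:hyp}
The universal covering $\mathcal T$ of $\bB(\hT)$ is the product of the universal coverings $\mathcal T_i$ of the spaces $\bB(\bphi,i)$. Suppose that $\tsig$ preserves $\bB(\hT)$. This holds if $\hT$ is Galois-closed, or if $\dv=1$.

Any lift $\theta$ of $\tsig$ to $\mathcal T$ lifts $g'^{-1}\sigma$, for some $g'\in\dv W$ preserving $\bphi$. On the $i$-th factor this is the linear map $\zeta_r^ig'^{-1}$, which normalizes $W_{\phi_{i+1}}$. So $\theta$ is a product of elements $\theta_i\in\cG(W_{\phi_{i+1}},\ft_{\phi_i})$. If $\theta$ has finite order, then $\mathcal T^\theta=\prod_i\mathcal T_i^{\theta_i}$ is nonempty and contractible, by Thm.~\ref{thm:fixed}.

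Thus Lem.~\ref{lem:cover} applies to $\tsig$ on $\bB(\hT)$. In the Galois-closed case it applies likewise to $g^{-1}\sigma$, on $\bB(\bphi)$ and on each of its factors.

\subsubsection{}
Let us prove (2). Take a $\tsig$-fixed class in $\bB(\hT)$, represented by $\hQ'\in\bB(\bphi)$. Then $\sigma\hQ'=g'\hQ'$ for some $g'\in\dv W$. By Thm.~\ref{thm:trans}, with $\xi_i=\zeta_r^i$, some $h\in W$ preserves $\bphi$ and satisfies $hg'h^{-1}\in gW_{\phi_1}$. Then $\sigma(h\hQ')=g(h\hQ')$, so $h\hQ'\in\bB_{\dv,r}(\hQ)$. This proves (2), and also Cor.~\ref{cor:main}~(1).

All the spaces in (1) are now connected fixed loci. So Lem.~\ref{lem:cover} gives (1), and isomorphisms $\Gamma_{\dv,r}\simeq\Gamma^{\tsig}$ and $\oG_{\dv,r}\simeq\oG^{\tsig}$ induced by the inclusions. Moreover $W_{\dv,r}=W(\bphi)^{\tsig}$, by \S\,\ref{sec:tw}. This proves (3). Lem.~\ref{lem:cover} also shows that the finite-order lifts of $\tsig$ form a single $\oG$-conjugacy class.

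\subsubsection{}
Let $\dv=1$, with $\hT$ arbitrary, and view $\oG$ as the deck group of $\mathcal T$. The flow $\sigma_t$ lifts to a flow on $\mathcal T$, denoted in the same way. It commutes with $\oG$, and $\sigma_1=\tau$. The map $b\mapsto\theta_b=b^{-1}\sigma_{1/r}$ is a bijection from $\oG$ onto the set of lifts of $\sigma$, compatible with conjugation. One has $\theta_b^r=b^{-r}\tau$. If $\theta_b$ has finite order then it has a fixed point, by \S\,\ref{sec:hyp}, so the deck transformation $\theta_b^r$ is trivial. Hence $\theta_b$ has finite order if and only if $b^r=\tau$.

By Lem.~\ref{lem:cover}, the conjugacy classes of $r$-th roots of $\tau$ thus correspond to the components of $\bB(\hT)^\sigma$. This gives Cor.~\ref{cor:main}~(2). If $\hT$ is Galois-closed there is exactly one component, and $\theta_\beta$ fixes the basepoint of $\mathcal T$. So $\oG_{\dv,r}=Z_{\oG}(\theta_\beta)=Z_{\oG}(\beta)$, proving (4).\qed

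\subsection{Proof of Cor.~\ref{cor:braid}}

Here $W$ is any finite complex reflection group. By (S), the fixed locus of $\zeta^{-1}f$ in $V^\circ/W$ is the image of $E^\circ$, which is connected. If $v$ and $hv$ both lie in $E^\circ$, with $h\in W$, then $h^{-1}f^{-1}hf\in W$ fixes $v$, so $h\in Z_W(f)$. Hence that image is $E^\circ/Z_W(f)$. Apply Thm.~\ref{thm:fixed} with $X=V$, and Lem.~\ref{lem:cover}.\qed

\subsection{Proof of Cor.~\ref{cor:gkm}}\label{sec:gkm}

Let $l=|W|$, and let $\zeta$ be the chosen primitive $l$-th root of $1$. The stratum of $(g,\nu)$ in~\cite{GKM} is nonempty if and only if there is a series $\sum_{j\geq0}a_jz^{j/l}$, with $a_j\in\ft$ and $ga_j=\zeta^{-j}a_j$, on which every root $\alpha$ has valuation $\nu(\alpha)$.

Work first over $\C$. Choose $s>l\max\nu$, and set $A_i=a_{s-i}$ and $\xi_i=\zeta^{i-s}$, for $1\leq i\leq s$. Then $A\in\bB(\bphi)$, where $\phi_i=\{\alpha\mid l\nu(\alpha)>s-i\}$. Here $\phi_1=\varnothing$, and the stabilizer of $\bphi$ is that of $\nu$. Doing the same for $g'$, we conclude by Thm.~\ref{thm:trans}. Other ground fields are reduced to $\C$ in \S\,\ref{pf:char}.\qed

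\section{Outlook}

The proof of Thm.~\ref{thm:trans} is case by case, and Thm.~\ref{thm:fixed} inherits from~\cite{Bes15} a dependence on the Shephard--Todd classification. Uniform proofs would be welcome. We also do not know whether Thm.~\ref{thm:trans} extends to all finite complex reflection groups.

\appendix

\section{Deferred proofs}\label{sec:deferred}

\subsection{Proof of Lem.~\ref{lem:cover}}\label{pf:cover}

Each $x\in p^{-1}(M^\kappa)$ is fixed by a unique lift $\theta_x$ of $\kappa$, and $\theta_x$ is locally constant in $x$. It has finite order, since a power of it is a deck transformation fixing $x$. So the loci $\widetilde M^\theta$ partition $p^{-1}(M^\kappa)$ into open subsets, which are nonempty and connected by hypothesis. This proves (1). Statements (2) and (3) follow from the identity $b\,\widetilde M^\theta=\widetilde M^{b\theta b^{-1}}$, for $b\in\Pi$. Finally, if a point $x\in\widetilde M^\theta$ is used to identify $\pi_1(M,p(x))$ with $\Pi$, then $\kappa$ acts as conjugation by $\theta$.\qed

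\subsection{Proof of Lem.~\ref{lem:retract}}\label{pf:retract}

For $\lambda\in[0,1]$, let $\eta_\lambda(x)=x|x|^{-\lambda}$ and $\eta_\lambda(0)=0$. Given $z\in Z_k$, we use (B3) to define a point $F_\lambda(z)$ with multiset $\eta_\lambda\Lambda(z)$.

For $\lambda<1$, transport the marking by the homeomorphism $\eta_\lambda$. This does not change its values on the radial loops. For $\lambda=1$, define the marking by these same values, using the presentation of \S\,\ref{sec:radial}. This is a marking: a loop $\alpha_{t,t'}$ around a single nonfree ray is a product of consecutive members of a basis of meridians for $\Lambda(z)$ with product $\partial$, and lengths add up along a length-additive factorization.

Continuity follows from Lem.~\ref{lem:topology}. For $\lambda<1$ it holds because $\eta_\lambda$ is an isotopy. At $\lambda=1$ it holds because the radial loops generate, and their values are constant in $\lambda$ and locally constant in $z$. Clearly $F_0$ is the identity, $F_1(Z_k)\subseteq Z_k^1$, and $F_\lambda$ fixes $Z_k^1$ pointwise.

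Let $|\epsilon(f)|=1$. By~\eqref{eq:scaling}, the paths $\lambda\mapsto F_\lambda(fz)$ and $\lambda\mapsto fF_\lambda(z)$ have the same multisets. They agree at $\lambda=0$. For $\lambda<1$ the points of the multiset neither merge nor split, so a finite set of loops generating the fundamental group of the complement still does so for nearby $\lambda$. By Lem.~\ref{lem:topology} and (B3), the set of $\lambda\in[0,1)$ where the paths agree is therefore open. It is also closed. So the paths agree on $[0,1)$, and at $1$ by continuity.\qed

\subsection{Other ground fields in Cor.~\ref{cor:gkm}}\label{pf:char}

The conditions on $a_0,\dots,a_{s-1}$ in \S\,\ref{sec:gkm} are linear equations and inequations over $\Q(\zeta)$. So in characteristic zero their solvability does not depend on the field.

In positive characteristic, the Cartan subalgebra is the reduction of a free module over the Witt vectors, with an action of $W$. Lift $\zeta$ to a root of $1$, and suppose given a solution $(a_j)$. Then $g$ preserves $\nu$. So it normalizes the group $H_j$ generated by the reflections in the roots with $l\nu(\alpha)>j$. Since these roots vanish on $a_j$, the idempotent
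\[
\Bigl(\frac1l\sum_{m=0}^{l-1}\zeta^{jm}g^m\Bigr)\Bigl(\frac1{|H_j|}\sum_{h\in H_j}h\Bigr)
\]
fixes $a_j$. Applying it to any lift of $a_j$ gives a lift $\tilde a_j$ which is fixed by $H_j$ and satisfies $g\tilde a_j=\zeta^{-j}\tilde a_j$. Then $\alpha(\tilde a_j)=0$ if $l\nu(\alpha)>j$. If $l\nu(\alpha)=j$, then $\alpha(\tilde a_j)\neq0$, since its reduction is nonzero. So the stratum of $(g,\nu)$ is nonempty in characteristic zero as well.\qed

\end{document}
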